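\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathscr F}
\renewcommand{\L}{\mathscr L}
\newcommand{\RV}{\mathcal V}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\Ap}{\mathrm A_p}
\newcommand{\Ainf}{\mathrm A_\infty}
\newcommand{\Awk}[1]{\mathrm A_{#1}^{\mathrm{wk}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of matrix weighted square function bounds]{A short proof of the sharp matrix weighted inequalities for the dyadic square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J.~Isralowitz's two matrix weighted $\Ap$--$\Ainf$ inequalities for the dyadic square function, for all $1<p<\infty$. A Vitali type selection produces a sparse collection. The sparse bound then follows from two applications of H\"older's inequality, with an exponential of the counting function of the collection as test function. The proof needs no reverse H\"older inequality, $L^p$ maximal theorem, Carleson embedding theorem or duality argument.
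\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$ and a dyadic grid $\D$ in $\Rd$. We write $\D(J)$ for the dyadic subcubes of $J$, including $J$ itself, and $\av{\cdot}_J$ for the Lebesgue average over $J$. A matrix weight is a measurable function on $\Rd$ whose values are a.e.\ positive definite $n\times n$ matrices. For matrix weights $U,V$ put $\|\vec f\|_{L^p(V)}=\|V^{\frac1p}\vec f\|_{L^p}$ and
\[
[U,V]_{\Ap}=\sup_{I\in\D}\frac1{|I|}\int_I\left(\frac1{|I|}\int_I\|V^{-\frac1p}(y)U^{\frac1p}(x)\|^{p'}\,dy\right)^{\frac p{p'}}dx .
\]
Let $\{h_I^k: I\in\D,\ 1\le k\le 2^d-1\}$ be a Haar system. That is, these functions are orthonormal, and $h_I^k$ is supported on $I$, has mean zero and is constant on each child of $I$. With $\vec f_I^{\,k}=\int \vec f\,h_I^k$, the matrix weighted square function is
\[
S_{U,p}\vec f(x)=\left(\sum_{I\in\D}\frac{|U^{\frac1p}(x)\vec f_I|^2}{|I|}1_I(x)\right)^{\frac12}.
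\]
Here and below, $|B\vec f_I|^2$ abbreviates $\sum_k|B\vec f_I^{\,k}|^2$.

For a locally integrable scalar weight $w$, let $w(J)=\int_Jw$ and
\[
[w]_{\Ainf}=\sup_{J\in\D}\frac1{w(J)}\int_JM_Jw,\qquad M_Jw=\sup_{I\in\D(J)}\av{w}_I1_I .
\]
Note that $[w]_{\Ainf}\ge1$. A matrix weight $W$ belongs to $\Awk q$ if $\|W\|$ is locally integrable and
\[
[W]_{\Awk q}=\sup_{\vec e\in\Cn\setminus\{0\}}\big[\,|W^{\frac1q}\vec e\,|^q\,\big]_{\Ainf}<\infty .
\]
These dyadic characteristics are at most their counterparts over all cubes. The Fujii--Wilson constant used here is also at most a dimensional multiple of the exponential $\Ainf$ constant \cite{HP}. So the following theorem of Isralowitz \cite[Theorem 1.1]{I} holds under any of these conventions. Implicit constants depend only on $n$, $d$ and $p$.

\begin{thm}\label{main}
Suppose that $[U,V]_{\Ap}<\infty$ and $V^{-\frac{p'}p}\in\Awk{p'}$. If $1<p\le2$, then
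\[
\norm{S_{U,p}}_{L^p(V)\to L^p}\lesssim[U,V]_{\Ap}^{\frac1p}\,[V^{-\frac{p'}p}]_{\Awk{p'}}^{\frac1p},
\]
and neither exponent can be lowered. If $2<p<\infty$ and in addition $U\in\Awk p$, then
\[
\norm{S_{U,p}}_{L^p(V)\to L^p}\lesssim[U,V]_{\Ap}^{\frac1p}\,[V^{-\frac{p'}p}]_{\Awk{p'}}^{\frac1p}\,[U]_{\Awk p}^{\frac12-\frac1p}.
\]
\end{thm}

The case $p=2$, $U=V$ is due to Hyt\"onen, Petermichl and Volberg \cite{HPV}, who combined a stopping time argument with a sparse bound from \cite{NPTV}. The proof in \cite{I} begins with a pointwise version of their stopping time argument. For $p\le2$ it continues with a second stopping time decomposition, the sharp reverse H\"older inequality, and the Carleson embedding theorem with the sharp constant near $L^1$. For $p>2$ it follows \cite{CIM} and uses duality, with the reverse H\"older inequality and the maximal theorem each applied twice.

Two earlier proofs avoid the reverse H\"older inequality, and each gives part of the theorem in a more general setting. Treil \cite{T} obtains the case $p=2$ for atomic filtrations, by duality and the Senichkin--Vinogradov iterated kernel test. Chen, Jiao, Quan and Wu \cite{CJQW} obtain the one weight bounds in terms of $[U,U]_{\Ap}$ alone for general martingales, using a matrix weighted Doob inequality from their previous work.

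The purpose of this note is to prove the whole theorem by elementary means. Beyond basic measure theory and the inequalities of Bessel and H\"older, the upper bounds use only the existence of reducing matrices. In Section \ref{sec:sparse} we obtain the sparse domination by a single greedy selection, as in the Vitali covering lemma. The threshold is that of \cite{HPV,I}, and the dominating operator has the form used in \cite{CJQW}. Section \ref{sec:proof} contains the main simplification. To each cube $L$ of the sparse collection we attach a function $\rho_L$ that grows exponentially with the number of sparse subcubes of $L$ above a given point. Multiplying an $\Ainf$ weight by $\rho_L$ at most doubles its mass on $L$, while any negative power of $\rho_L$ sums over $L$ as a geometric series. Inserting $\rho_L$ into H\"older's inequality, as in Schur's test, then produces each of the two $\Ainf$ factors in Theorem \ref{main}.

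We end this introduction with the sources of that device. The packing estimate \eqref{packing} is standard (see \cite{HP,T}), and the exponential integrability we deduce from it is the familiar John--Nirenberg property of Carleson sequences. Estimates for counting functions and for deep sparse generations have been used to prove scalar weak type bounds, for instance in \cite{DLR,CR,GL}. Limani and Pott \cite{LP} bound matrix weighted sparse operators on $L^2$ by a related almost orthogonality argument. We have not seen the exponential of the counting function used as a Schur test function for the present estimates.

\section{Sparse domination of the square function}\label{sec:sparse}

We need reducing matrices only for $V^{-\frac1p}$. By John's ellipsoid theorem, every norm on $\Cn$ is comparable, with constants depending only on $n$, to $\vec e\mapsto|A\vec e\,|$ for some positive definite matrix $A$; see \cite[Proposition 1.2]{Go}. So for each $I\in\D$ there is a positive definite $\RV_I$ with
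\[
|\RV_I\vec e\,|\approx\big\langle|V^{-\frac1p}\vec e\,|^{p'}\big\rangle_I^{\frac1{p'}},\qquad \vec e\in\Cn .
\]
If $\vec e_1,\dots,\vec e_n$ is the standard basis and $q\in\{p,p'\}$, then every matrix $B$ satisfies
\begin{equation}\label{columns}
\|B\|^q\approx\sum_{j=1}^n|B\vec e_j|^q .
\end{equation}
Hence $\|\RV_IB\|\approx\langle\|V^{-\frac1p}B\|^{p'}\rangle_I^{1/p'}$. Take $B=\RV_I^{-1}$ and then $B=U^{\frac1p}(x)$. Since $\|AB\|=\|BA\|$ for self-adjoint $A$ and $B$, this gives
\begin{equation}\label{reducing}
\big\langle\|V^{-\frac1p}\RV_I^{-1}\|^{p'}\big\rangle_I\lesssim1,\qquad
\big\langle\|U^{\frac1p}\RV_I\|^p\big\rangle_I\lesssim[U,V]_{\Ap}.
\end{equation}

Fix $\vec f\in L^p(V)$, which is locally integrable by H\"older's inequality, and set
\[
m_I=\big\langle|\RV_I^{-1}\vec f|\big\rangle_I,\qquad u_I(x)=\|U^{\frac1p}(x)\RV_I\|\,1_I(x).
\]
A collection $\L\subseteq\D$ is \emph{sparse} if there are pairwise disjoint measurable sets $E_L\subseteq L$, $L\in\L$, with $|E_L|\ge\frac12|L|$. The unweighted square function localized to $J$ is
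\[
S_J\vec\phi=\Bigg(\sum_{I\in\D(J)}\frac{|\vec\phi_I|^2}{|I|}1_I\Bigg)^{\frac12}.
\]
The next lemma is a form of the classical weak $(1,1)$ inequality. We include the usual proof.

\begin{lem}\label{weak}
If $\vec\phi\in L^1(J;\Cn)$ and $m=\langle|\vec\phi|\rangle_J$, then $S_J\vec\phi\le2^{d+3}m$ on a subset of $J$ of measure at least $\frac12|J|$.
\end{lem}

\begin{proof}
Assume $m>0$. The maximal cubes $Q\in\D(J)$ with $\langle|\vec\phi|\rangle_Q>4m$ have total measure at most $\frac14|J|$. Replace $\vec\phi$ by its average on each of them and call the result $\vec\psi$. Then $|\vec\psi|\le2^{d+2}m$ a.e.\ on $J$, and $S_J\vec\psi=S_J\vec\phi$ outside these cubes. By Bessel's inequality $\int_J(S_J\vec\psi)^2\le4^{d+2}m^2|J|$, so $|\{S_J\vec\psi>2^{d+3}m\}|\le\frac14|J|$.
\end{proof}

\begin{thm}\label{sparse}
Every finite collection $\F\subseteq\D$ contains a sparse collection $\L$ such that, for a.e.\ $x$,
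\[
\sum_{I\in\F}\frac{|U^{\frac1p}(x)\vec f_I|^2}{|I|}1_I(x)\le4^{d+3}\sum_{L\in\L}m_L^2\,u_L(x)^2 .
\]
\end{thm}

\begin{proof}
For $L\in\F$ let $E_L=\{z\in L:S_L(\RV_L^{-1}\vec f)(z)\le2^{d+3}m_L\}$. By Lemma \ref{weak}, $|E_L|\ge\frac12|L|$.

Choose a largest cube $L$ in $\F$, put it in $\L$, and discard the set $\F(L)$ of all cubes that meet $E_L$. This set contains $L$ and consists of subcubes of $L$. Repeat with the remaining cubes until none is left. A cube chosen after $L$ does not meet $E_L$, so the sets $E_L$, $L\in\L$, are disjoint and $\L$ is sparse.

Suppose that $x$ lies in some cube of $\F(L)$. The smallest such cube contains a point $z\in E_L$, and therefore all of them contain $z$. Hence
\[
\sum_{I\in\F(L)}\frac{|U^{\frac1p}(x)\vec f_I|^2}{|I|}1_I(x)\le u_L(x)^2\,S_L(\RV_L^{-1}\vec f)(z)^2\le4^{d+3}m_L^2\,u_L(x)^2 .
\]
For all other $x$ the left side vanishes. The sets $\F(L)$ partition $\F$, so summing over $L\in\L$ finishes the proof.
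\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\L$ be a finite sparse collection, and write $\L(J)=\L\cap\D(J)$. Given $K\ge1$, define for $J\in\L$
\[
N_J=\sum_{L\in\L(J)}1_L,\qquad \rho_J=\Big(1+\frac1{4K}\Big)^{N_J}.
\]

\begin{lem}\label{schur}
For every $a>0$,
\begin{equation}\label{geometric}
\sum_{L\in\L}\rho_L^{-a}1_L\le\frac{5K}a .
\end{equation}
If $q\in\{p,p'\}$ and $[W]_{\Awk q}\le K$, then for every $J\in\L$ and every invertible matrix $B$,
\begin{equation}\label{absorb}
\big\langle\|W^{\frac1q}B\|^q\rho_J\big\rangle_J\lesssim\big\langle\|W^{\frac1q}B\|^q\big\rangle_J .
\end{equation}
\end{lem}

\begin{proof}
As $L$ runs upward through the cubes of $\L$ that contain $x$, the number $N_L(x)$ takes the values $1,2,3,\dots$ in turn. With $\theta=1+\frac1{4K}$, the sum in \eqref{geometric} is therefore at most $(\theta^a-1)^{-1}\le(a\log\theta)^{-1}\le5K/a$.

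By \eqref{columns}, it suffices for \eqref{absorb} to show that $\int_J\rho_Jw\le2w(J)$ for each of the scalar weights $w=|W^{\frac1q}B\vec e_j|^q$. Since $[w]_{\Ainf}\le K$, every $Q\in\D$ satisfies
\begin{equation}\label{packing}
\sum_{L\in\L(Q)}w(L)\le2\sum_{L\in\L(Q)}|E_L|\av{w}_L\le2\int_QM_Qw\le2Kw(Q).
\end{equation}
Intersecting dyadic cubes are nested, so
\[
\rho_J=\prod_{L\in\L(J)}\Big(1+\frac{1_L}{4K}\Big)=1+\sum_{k\ge1}\frac1{(4K)^k}\sum_{\substack{L_1,\dots,L_k\in\L(J)\\ L_1\supsetneq\dots\supsetneq L_k}}1_{L_k}.
\]
Integrate against $w$ over $J$, and apply \eqref{packing} to the sums over $L_k,\dots,L_1$, in that order. This gives $\int_J\rho_Jw\le\sum_{k\ge0}2^{-k}w(J)=2w(J)$.
\end{proof}

We now prove the upper bounds. By Theorem \ref{sparse} and monotone convergence as $\F$ increases to $\D$, it is enough to estimate $\int(\sum_{L\in\L}m_L^2u_L^2)^{p/2}$, uniformly over finite sparse collections $\L$.

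Define $\rho_L$ with $K=[V^{-\frac{p'}p}]_{\Awk{p'}}$, and let $g=|V^{\frac1p}\vec f|$. We have $|\RV_L^{-1}\vec f|\le\|V^{-\frac1p}\RV_L^{-1}\|\,g$. H\"older's inequality, followed by \eqref{absorb} and \eqref{reducing}, gives
\[
m_L^p\le\big\langle\|V^{-\frac1p}\RV_L^{-1}\|^{p'}\rho_L\big\rangle_L^{p-1}\big\langle g^p\rho_L^{1-p}\big\rangle_L\lesssim\big\langle g^p\rho_L^{1-p}\big\rangle_L .
\]
Thus, by \eqref{geometric},
\begin{equation}\label{embedding}
\sum_{L\in\L}m_L^p|L|\lesssim\int_{\Rd}g^p\sum_{L\in\L}\rho_L^{1-p}1_L\lesssim K\|\vec f\|_{L^p(V)}^p .
\end{equation}

If $1<p\le2$, then $\ell^p\subseteq\ell^2$ and \eqref{reducing} give
\[
\int_{\Rd}\Big(\sum_{L\in\L}m_L^2u_L^2\Big)^{\frac p2}\le\sum_{L\in\L}m_L^p\int_Lu_L^p\lesssim[U,V]_{\Ap}\sum_{L\in\L}m_L^p|L| .
\]
Together with \eqref{embedding}, this is the first estimate of Theorem \ref{main}.

If $p>2$, let $\tilde\rho_L$ be the functions defined with $\tilde K=[U]_{\Awk p}$ in place of $K$. By H\"older's inequality for sums, with exponents $\frac p{p-2}$ and $\frac p2$, and by \eqref{geometric},
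\[
\Big(\sum_{L\in\L}m_L^2u_L^2\Big)^{\frac p2}\le\Big(\sum_{L\in\L}\tilde\rho_L^{-\frac2{p-2}}1_L\Big)^{\frac p2-1}\sum_{L\in\L}m_L^pu_L^p\tilde\rho_L\lesssim\tilde K^{\frac p2-1}\sum_{L\in\L}m_L^pu_L^p\tilde\rho_L .
\]
By \eqref{absorb} and \eqref{reducing}, $\int_Lu_L^p\tilde\rho_L\lesssim[U,V]_{\Ap}|L|$. Integrating and using \eqref{embedding}, we obtain
\[
\int_{\Rd}\Big(\sum_{L\in\L}m_L^2u_L^2\Big)^{\frac p2}\lesssim[U,V]_{\Ap}\,K\,\tilde K^{\frac p2-1}\|\vec f\|_{L^p(V)}^p ,
\]
which is the second estimate.

Sharpness for $p\le2$ is a known scalar fact, and the usual power weights (compare \cite{B}) show it as follows. After a translation and a dilation, the cubes $J_k=[0,2^{-k})^d$, $k\ge0$, belong to $\D$. For $0<\delta\le\frac12$ and a unit vector $\vec e$, put
\[
\sigma(x)=|x|^{d(\delta-1)},\qquad U=V=\sigma^{1-p}\,\mathrm{Id},\qquad\vec f=\sigma1_{J_0}\vec e .
\]
Every cube $I$, dyadic or not, satisfies $\av{\sigma}_I\lesssim\delta^{-1}\inf_I\sigma$. Hence $[U,V]_{\Ap}\lesssim\delta^{1-p}$ and $[V^{-\frac{p'}p}]_{\Awk{p'}}=[\sigma]_{\Ainf}\lesssim\delta^{-1}$. By homogeneity, $\av{\sigma}_{J_k}=2^{kd(1-\delta)}\sigma(J_0)$, and $\sigma(J_0)\approx\delta^{-1}$. So for $x\in J_k\setminus J_{k+1}$,
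\[
|J_k|^{-\frac12}|\vec f_{J_k}|\gtrsim\av{\sigma}_{J_{k+1}}-\av{\sigma}_{J_k}\gtrsim\delta^{-1}\sigma(x).
\]
It follows that $S_{U,p}\vec f\gtrsim\delta^{-1}|V^{\frac1p}\vec f|$ a.e., and therefore $\norm{S_{U,p}}_{L^p(V)\to L^p}\gtrsim\delta^{-1}$. If either exponent $\frac1p$ were lowered, the first estimate would bound this norm by $o(\delta^{-1})$ as $\delta\to0$. This completes the proof of Theorem \ref{main}.\qed

\medskip

Finally, the exponent $2$ plays no special role in the sparse estimate. Replacing it by any $r>0$ in the two cases above gives, with a constant that also depends on $r$,
\[
\Big\|\Big(\sum_{L\in\L}m_L^ru_L^r\Big)^{\frac1r}\Big\|_{L^p}\lesssim[U,V]_{\Ap}^{\frac1p}\,[V^{-\frac{p'}p}]_{\Awk{p'}}^{\frac1p}\,[U]_{\Awk p}^{(\frac1r-\frac1p)_+}\|\vec f\|_{L^p(V)} .
\]
Since $|U^{\frac1p}(x)\langle\vec f\rangle_L|1_L(x)\le m_Lu_L(x)$, the case $r=1$ recovers the bound for matrix weighted sparse operators from \cite{CIM}, which is also rederived in \cite{I}.

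\end{document}
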